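\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\usepackage[title]{appendix}

\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{proposition}{{\sc Proposition}}
\DeclareMathOperator{\sign}{sign}
\def\eproof{\hbox{\hskip3pt\vrule width4pt height8pt depth1.5pt}}

\begin{document}

\title{A Simple Proof of the Countervailing Effects of Homophily in Social Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When people learn from their friends' experiments, homophily hurts a group whose members have few friends and can help one whose members have many. We give a short, self-contained proof of this result of Aybas and Jackson (2026), covering both their general criterion and their degree threshold. With decision rules held fixed, the steady-state equations are monotone and concave along rays, so the long-run effect of homophily has the sign of its effect on one generation. That sign is then the same at every level of homophily, and the threshold can be read off at zero homophily. The proof needs no stability, linearization, or implicit function theorem.
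\end{abstract}

\thispagestyle{empty}
\setcounter{page}{0}\newpage

\section{Introduction}

\cite{aj} find that whether homophily helps a group discover a valuable action depends on how many friends its members have. In their model, blues try a risky action unless they are discouraged, while greens wait to see someone succeed. Their main result has two parts. At any regular steady state, more homophily raises green adoption exactly when a green friend is more likely than a blue friend to reveal a success (their Proposition~2). When blues always adopt a good action, this condition becomes an explicit threshold on the greens' degree (their Proposition~3). In this paper, we give a simpler proof of both parts.

The original proof, the only one we know of, is differential. It signs the entries of the Jacobian of the dynamics, invokes the Hartman--Grobman theorem and stability to bound the spectral radius, inverts an $M$-matrix, and applies the implicit function theorem. The threshold then takes a separate argument, which inverts the relation between degree and adoption.

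We replace these steps with one elementary lemma, built on two observations. The first comes from conditioning on who an agent's friends are before asking what they did. The blues' equation, despite the Bayesian inference behind it, is then seen to have the same shape as the greens' equation: both are monotone and concave along rays from the origin. For such a system, one step of the dynamics shows which way the steady state moves.

The second observation is a symmetry. Two levels of homophily can be compared by starting from either one, and the answers must agree. So the effect of homophily has the same sign at all levels. It can therefore be evaluated where greens have only blue friends and there is no equation to solve. This gives the threshold.

The argument also asks for less. Stability plays no role, and continuity of the dynamics replaces differentiability.\footnote{This avoids a delicate step. An attracting fixed point need not have a Jacobian with spectral radius below one, as $x\mapsto x-x^3$ shows.}

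Our paper draws on several earlier ideas. The model and the two propositions are due to \cite{aj}. So are the one-generation effect of homophily, the use of concavity for the greens' equation alone, and the observation that decision rules are locally constant at a regular steady state, for which we supply a proof. The scaling argument in Lemma~\ref{compare} is the classical one for monotone concave maps \citep{kras}; see also \cite{yates} and \cite{kennan}. Comparing fixed points by order rather than by derivatives follows \cite{mr} and \cite{echenique}. Our proof of Lemma~\ref{monotone} is the textbook argument that an optimal test is unbiased \citep[Section~3.2]{lr}. What we add is that the whole two-group system has the required shape, together with the reduction to zero homophily. The only outside result we invoke is Brouwer's fixed point theorem.

\section{The Model}

We recall the model of \cite{aj}, in the case that their main result concerns.

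\textbf{Agents:} Each generation is a continuum made up of two groups, greens ($g$) and blues ($b$).

\textbf{Actions and their Values:} A safe action pays $0$. A risky action pays $v$ less the agent's cost. The unknown state $v\in\{0,1\}$ is drawn once, and is good ($v=1$) with probability $p$.

\textbf{Costs of Actions:} A member of group $\theta$ is \textit{high-cost}, with cost $c_\theta$, with probability $\pi_\theta>0$. Everyone else has cost zero and always takes the risky action. We have
\[
0<c_b\le p<c_g<1,
\]
so under the prior a high-cost blue takes the risky action and a high-cost green does not. Ties go to the risky action. We take $\pi_g,\pi_b$ not both equal to $1$; footnote~\ref{corner} covers that corner.

\subsection*{Learning and Dynamics}

A member of group $\theta$ draws $d_\theta\ge1$ friends independently from the preceding generation, each from her own group with probability $h_\theta\in(0,1)$. She sees their groups, costs and actions, and whether their payoffs were negative. Zero-cost friends thus tell her nothing. A high-cost friend who took the risky action reveals the state, through a \textit{success} if $v=1$ and a \textit{failure} if $v=0$.

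Let $g_t(v)$ and $b_t(v)$ be the fractions of high-cost greens and blues in generation $t$ who take the risky action in state $v$. Generation $t+1$ knows these four numbers, updates by Bayes' rule, and acts optimally. A \textit{steady state} $(g^*(\cdot),b^*(\cdot))$ is a fixed point of the resulting map. It is \textit{regular} if it attracts all nearby initial conditions and the map is differentiable near it. We use only one consequence of regularity: $b_{t+1}(1)$ is continuous in $(g_t(1),b_t(1))$ at the steady state.

\subsection*{Equilibrium Inferences}

Suppose an agent has $m$ high-cost green friends and $n$ high-cost blue friends. If all of them played safe, we say that she sees the \textit{quiet sample} $(m,n)$. The groups and costs of her friends are independent of $v$. So by Bayes' rule, a high-cost member of group $\theta$ plays safe after this sample if and only if
\begin{equation}\label{bayes}
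p(1-c_\theta)\,(1-g_t(1))^m(1-b_t(1))^n<(1-p)c_\theta\,(1-g_t(0))^m(1-b_t(0))^n .
\end{equation}
Here $0^0=1$, and if both sides vanish the sample never occurs. Note that $h_g$ does not appear in \eqref{bayes}.

\section{Countervailing Effects of Homophily}

The first step is that optimal behavior leans toward the true state. Proofs are in Appendix~\ref{proofs}, and ``increasing'' and ``decreasing'' are always meant strictly.

\begin{lemma}\label{monotone}
In each generation $t\ge1$, we have $g_t(0)\le g_t(1)$ and $b_t(0)\le b_t(1)$.
\end{lemma}

Fix a steady state. By Lemma~\ref{monotone} and $c_g>p$, inequality \eqref{bayes} holds for greens at every quiet sample that can occur. So a high-cost green takes the risky action exactly when she sees a success.

For blues, let $w(m,n)$ be the probability of having $m$ high-cost green friends and $n$ high-cost blue friends, where $m+n\le d_b$. It depends neither on behavior nor on $h_g$. Among the pairs with $w(m,n)>0$, let $S$ be the set at which \eqref{bayes} holds for $\theta=b$. These are the quiet samples that deter a blue. In the bad state,
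\begin{equation}\label{bad}
g^*(0)=0,\qquad b^*(0)=\sum_{(m,n)\notin S}w(m,n)\,(1-b^*(0))^n .
\end{equation}
In the good state, $(g^*(1),b^*(1))$ is a fixed point of $T_h=(G_h,B)$ with $h=h_g$, where
\begin{align}
G_h(x,y)&=1-\bigl(1-[\,h\pi_gx+(1-h)\pi_by\,]\bigr)^{d_g},\label{G}\\
B(x,y)&=1-\sum_{(m,n)\in S}w(m,n)\,(1-x)^m(1-y)^n.\label{B}
\end{align}
A blue with no high-cost friends acts on the prior, so $(0,0)\notin S$. Since $w(0,0)>0$, the weights in \eqref{B} sum to less than one.

\subsection{Fixed Decision Rules}

As a benchmark, we hold $B$ fixed and let $h$ range over $[0,1)$.

\begin{lemma}\label{compare}
Let $B$ have the form \eqref{B}, for any finite $S$ and nonnegative weights summing to less than one. For each $h\in[0,1)$, the map $T_h$ has a unique fixed point $(x_h,y_h)$ in $[0,1]^2$, and it is continuous in $h$. Moreover:
\begin{enumerate}[(i)]
\item If $(x,y)\in[0,1]^2$ and $B(x,y)=y$, then $x_h-x$ has the sign of $G_h(x,y)-x$.
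\item The gap $\Delta_h=\pi_gx_h-\pi_by_h$ has the same sign for all $h$. The function $h\mapsto x_h$ is increasing, constant, or decreasing according as that sign is positive, zero, or negative.
\end{enumerate}
\end{lemma}

The logic is one of diminishing returns. A second success teaches nothing that the first did not, and some blues experiment without seeing any. Scaling down adoption in one generation therefore scales it down by less in the next, and so feedback cannot reverse an initial push.

\subsection{Equilibrium Decision Rules}

Near a regular steady state the decision rules do not change, so the benchmark describes the model itself. This gives the first part of the main result.

\begin{proposition}[Aybas and Jackson, Proposition 2]\label{general}
A regular steady state has a locally unique, continuous continuation as $h_g$ varies. Along it, $g^*(1)$ is increasing in $h_g$ if and only if
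\[
\pi_gg^*(1)>\pi_bb^*(1).
\]
It is constant under equality and decreasing under the reverse inequality.\footnote{\label{corner}This also holds if $\pi_g=\pi_b=1$. In the good state an agent then adopts whenever her first friend did. So $(x,y)=(g^*(1),b^*(1))$ satisfies $x\ge h_gx+(1-h_g)y$ and $y\ge h_by+(1-h_b)x$, which forces $x=y$. Then $h_g$ drops out of \eqref{G}, and the set of steady states does not depend on it. A regular one is isolated, being attracting, and so stays constant.}
\end{proposition}

To obtain a condition on primitives, \cite{aj} take $\pi_g,\pi_b\in(0,1)$ and a cost $c_b$ so low that all blues adopt in the good state and safe choices by greens never deter them. We call this the \textit{low-cost setting}, and take it to hold at all parameter values being compared.\footnote{Their proposition words the hypothesis as a strict preference of blues for the risky action absent a negative payoff. Their text and their equations, which are \eqref{low}, also let a safe choice by a high-cost blue reveal $v=0$, as Bayes' rule requires. For the claims about $g^*(1)$ we use only $b^*(1)=1$, which holds on either reading.}

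In this setting, let $b_{t-1}(1)=1$ and $g_{t-1}(0)=0$, as at a steady state. By \eqref{bayes}, high-cost greens again act only on a success. In the bad state a high-cost blue friend gives the state away, whether by failing or by playing safe, and other friends do not deter a blue. Hence $b_t(1)=1$, $g_t(0)=0$, and
\begin{equation}\label{low}
g_t(1)=G_{h_g}\bigl(g_{t-1}(1),1\bigr),\qquad b_t(0)=(1-h_b\pi_b)^{d_b}.
\end{equation}

\begin{proposition}[Aybas and Jackson, Proposition 3]\label{threshold}
In the low-cost setting, $g^*(1)$ is increasing in $h_g$ if and only if
\[
\pi_g>\pi_b\quad\text{and}\quad d_g>\bar d=\log_{1-\pi_b}\frac{\pi_g-\pi_b}{\pi_g}.
\]
In addition, for any given $g_{t-1}(1)$:
\begin{itemize}
\item $b_t(0)$ and $b^*(0)$ are decreasing in $d_b$ and in $\pi_bh_b$;
\item $g_t(1)$ and $g^*(1)$ are increasing in $\pi_g$, $\pi_b$ and $d_g$, except that $g_t(1)$ does not depend on $\pi_g$ when $g_{t-1}(1)=0$.
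\end{itemize}
\end{proposition}

The threshold has a direct reading. A green whose friends are all blue is herself a source of good news with probability $\pi_g[1-(1-\pi_b)^{d_g}]$. A blue is such a source with probability $\pi_b$. Homophily helps, at every level, exactly when the first number exceeds the second.

\section{Concluding Remarks}

The reduction to zero homophily is not confined to the low-cost setting. At any steady state $b^*(1)\ge w(0,0)>0$, so Lemma~\ref{compare} applies to the constant function $B\equiv b^*(1)$, obtained by putting weight $1-b^*(1)$ on $(0,0)$. Dividing $\Delta_0$ by $\pi_bb^*(1)$ gives
\[
\sign\bigl(\pi_gg^*(1)-\pi_bb^*(1)\bigr)=\sign\Bigl(\pi_g\sum_{j=0}^{d_g-1}\bigl(1-\pi_bb^*(1)\bigr)^j-1\Bigr).
\]
The sum is at most $d_g$ and is smallest when $b^*(1)=1$. By Proposition~\ref{general}, homophily therefore hurts at \emph{every} regular steady state if $\pi_gd_g<1$, and helps at every one if $\pi_g>\pi_b$ and $d_g>\bar d$. The contrast between sparse and dense networks survives even when blues can be discouraged from a good action.

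\newpage
\begin{appendices}

\section{Proofs}\label{proofs}

\noindent\textbf{Proof of Lemma \ref{monotone}:}
A high-cost green's optimal rule has ex ante payoff $p(1-c_g)g_t(1)-(1-p)c_gg_t(0)$. She could instead ignore her friends and take the risky action with probability $g_t(0)$. This would replace $g_t(1)$ by $g_t(0)$ in that expression, and it cannot do better. So $g_t(1)\ge g_t(0)$. The same applies to blues. \eproof

\bigskip
\noindent\textbf{Proof of Lemma \ref{compare}:}
Vectors are ordered coordinatewise. On $[0,1]^2$, both $G_h$ and $B$ are nondecreasing, $G_h$ is increasing in $y$, and $G_h(0,0)=0<B(0,0)$. Both are concave along rays from the origin, because a product of factors $1-\lambda s_i$ with $s_i\in[0,1]$ is convex in $\lambda\in[0,1]$. We claim that for $a=(x,y)$ and $a'=(x',y')$ in $[0,1]^2$,
\begin{equation}\label{order}
a\le T_h(a)\ \text{ and }\ T_h(a')\le a'\quad\Longrightarrow\quad a\le a'.
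\end{equation}
Let $\lambda$ be the largest number in $[0,1]$ with $\lambda a\le a'$. If $\lambda<1$, then
\[
y'\ge B(a')\ge B(\lambda a)\ge\lambda B(a)+(1-\lambda)B(0,0)>\lambda y,
\]
and consequently
\[
x'\ge G_h(a')>G_h(\lambda a)\ge\lambda G_h(a)\ge\lambda x.
\]
So $\lambda$ could be raised, a contradiction. This proves \eqref{order}.

As a continuous map of the square into itself, $T_h$ has a fixed point by Brouwer's theorem, and \eqref{order} makes it unique. As $k\to h$, every limit point of $(x_k,y_k)$ is fixed by $T_h$, which gives continuity.

\emph{(i)} Suppose $G_h(x,y)>x$. Then $(x,y)\le T_h(x,y)$, so \eqref{order} gives $(x,y)\le(x_h,y_h)$. Hence $x_h=G_h(x_h,y_h)\ge G_h(x,y)>x$. If $G_h(x,y)<x$, reverse every inequality. If $G_h(x,y)=x$, then $(x,y)$ is the fixed point.

\emph{(ii)} Let $k\ne h$. At the point $(x_h,y_h)$, replacing $h$ by $k$ adds $(k-h)\Delta_h$ to the square bracket in \eqref{G}. Applying (i) to $T_k$ at this point gives
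\[
\sign\frac{x_k-x_h}{k-h}=\sign\Delta_h .
\]
The left side is symmetric in $h$ and $k$, so $\sign\Delta_h=\sign\Delta_k$. Both claims follow. \eproof

\bigskip
\noindent\textbf{Proof of Proposition \ref{general}:}
We check that the decision rules are locally constant. We have $g^*(0)=0$, and $b^*(0)<1$ since otherwise a positive fraction of blues would see a failure and play safe. So the right side of \eqref{bayes} is positive at the steady state, and greens strictly prefer the safe action after every quiet sample.

Suppose blues were indifferent at some $(m,n)\ne(0,0)$ with $w(m,n)>0$. Both sides of \eqref{bayes} are then positive. Move $(g_t(1),b_t(1))$ from its steady-state value toward $(1,1)$ by an arbitrarily small amount. No pair leaves $S$, and $(m,n)$ enters it. So $b_{t+1}(1)$ has a downward jump of at least $w(m,n)(1-g^*(1))^m(1-b^*(1))^n>0$, contradicting regularity.

Thus each of the finitely many comparisons in \eqref{bayes} is strict, except possibly at $(0,0)$, where it does not involve the fractions. Both rules are therefore constant on a neighborhood $U$ of the steady state, whatever the value $h$ of green homophily.

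A point of $U$ is then a steady state for $h$ if and only if it solves \eqref{bad} and its good-state coordinates are $(x_h,y_h)$. The sum in \eqref{bad} is free of $h$ and nonincreasing in $b^*(0)$, so the original bad-state coordinates are the only solution. The resulting point lies in $U$ for $h$ near $h_g$, by continuity. Lemma~\ref{compare}(ii) completes the proof. \eproof

\bigskip
\noindent\textbf{Proof of Proposition \ref{threshold}:}
Apply Lemma~\ref{compare} with $B\equiv1$, so that $g^*(1)=x_{h_g}$ and $x_0=1-(1-\pi_b)^{d_g}$. By (ii), $g^*(1)$ is increasing in $h_g$ if and only if $\Delta_0=\pi_gx_0-\pi_b>0$, that is,
\[
(1-\pi_b)^{d_g}<\frac{\pi_g-\pi_b}{\pi_g}.
\]
This says exactly that $\pi_g>\pi_b$ and $d_g>\bar d$.

The claims about $b_t(0)$, $b^*(0)$ and $g_t(1)$ are read off \eqref{low}, since the square bracket in \eqref{G} lies in $(0,1)$ when $y=1$. In particular $g^*(1)>0$, so raising $\pi_g$, $\pi_b$ or $d_g$ makes $G_{h_g}(x,1)>x$ at the old steady state $x=g^*(1)$. By (i), the new steady state is higher. \eproof

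\section{The Derivative in Homophily}

The proofs above are complete without this appendix. For a reader who takes ``increasing'' to mean a positive derivative, we note that the same concavity gives that version too.

Fix $h\in(0,1)$, write $G=G_h$, and evaluate all derivatives at $(x,y)=(x_h,y_h)$. Here $x,y>0$, and the square bracket $q$ in \eqref{G} is below one, so $\partial_yG>0$. A concave function lies below its tangent. Along the ray from the origin to $(x,y)$, this gives
\[
(1-\partial_xG)\,x\ge(\partial_yG)\,y>0,\qquad
(1-\partial_yB)\,y\ge(\partial_xB)\,x+B(0,0)>(\partial_xB)\,x\ge0 .
\]
Multiplying, we get $D=(1-\partial_xG)(1-\partial_yB)-\partial_yG\,\partial_xB>0$. The fixed-point equations are polynomial with Jacobian determinant $D$, so $x_h$ is differentiable by the implicit function theorem, and
\[
\frac{dx_h}{dh}=\frac{(1-\partial_yB)\,d_g(1-q)^{d_g-1}}{D}\,\Delta_h .
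\]
The factor multiplying $\Delta_h$ is positive, so the derivative has the sign of $\Delta_h$.

\end{appendices}
\end{document}
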